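# Adapted coordinates as a maximum over a finite set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Varchenko and Ikromov–Müller that a smooth or real analytic function of finite type in two variables has adapted coordinates $(x,\,y-\psi(x))$. Two applications of the implicit function theorem show that every coordinate system is matched or beaten by a member of a fixed finite list. The proof uses no iteration and no criterion for adaptedness. The Ikromov–Müller criterion and the description of $\psi$ by Puiseux roots are derived afterwards.

## 1. Statements

All functions are real-valued germs at the origin. *Regular* means either $C^\infty$ throughout or real analytic throughout.

Write $\hat g=\sum c_{jk}x^jy^k$ for the Taylor series of $g$, and put $T(g)=\{(j,k):c_{jk}\ne0\}$. Suppose $g(0)=0$ and $\hat g\neq0$. The *Newton polygon* $\mathcal N(g)$ is the convex hull of $T(g)+\mathbb R_{\ge0}^2$. The *distance* $d(g)>0$ is the least $d$ with $(d,d)\in\mathcal N(g)$. The smallest face containing this point is the *principal face*, and the terms of $\hat g$ on it form the *principal part* $g_{\rm pr}$.

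A *weight* is a pair $(\alpha,\beta)$ with $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Every weight satisfies
$$\min_{(j,k)\in T(g)}(\alpha j+\beta k)\le d(g).\tag{1}$$
We call the weight *principal* for $g$ if equality holds, that is, if it is normal to a supporting line of $\mathcal N(g)$ at $(d(g),d(g))$. Principal weights always exist.

A *coordinate system* $(u,v)$ is a regular local diffeomorphism fixing $0$. In it, a function $f$ is written as $f=g(u,v)$. The *height* $h(f)$ is the supremum of $d(g)$ over all coordinate systems, and $(u,v)$ is *adapted* if $d(g)=h(f)$.

A *shear* is a regular function $\psi(x)$ with $\psi(0)=0$. In the coordinates $(x,y-\psi(x))$, the function $f$ becomes
$$f^\psi(x,y)=f(x,y+\psi(x)).$$

**Standing assumptions.** The function $f$ is regular and vanishes at $0$ to finite order $n\ge1$. It has a principal weight $(\alpha_0,\beta_0)$ with $\alpha_0\le\beta_0$. The last condition is the normalization $\kappa_1\le\kappa_2$ of [IM], and can be arranged by interchanging $x$ and $y$.

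**Theorem 1.** *There is a shear $\psi$ such that $(x,y-\psi(x))$ is adapted to $f$. In particular, $h(f)$ is rational.*

*More precisely, let $F$ be the product of $y$ and the nonzero series among*
$$\hat f,\ \partial_y\hat f,\ \dots,\ \partial_y^{\,n-1}\hat f .$$
*Call a shear $\varphi$ a **candidate** if $F(x,\hat\varphi(x))=0$. Then the candidates have only finitely many different Taylor series, and*
$$h(f)=\max\{d(f^\varphi):\varphi\text{ is a candidate}\}.$$

**Theorem 2.** *The coordinates $(x,y)$ are not adapted to $f$ if and only if both of the following hold:*

1. *the principal face is a compact edge on a line $j+mk=\mathrm{const}$, with $m$ a positive integer;*
2. *$f_{\rm pr}(1,z)$ has a real root $c$ of multiplicity $\mu>d(f)$.*

*In that case $c$ is unique and nonzero, and $\mu$ is the maximal order of vanishing of $f_{\rm pr}$ along the unit circle. This order is attained only off the axes. Moreover, $(x,y-cx^m)$ is adapted to $f_{\rm pr}$, and $h(f)\le h(f_{\rm pr})=\mu$.*

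**Proposition 3.** *The adapted shear $\psi$ can be chosen with the following properties.*

1. *Whenever $(\alpha,\beta)$ is principal for $f^\psi$ and $\alpha>0$, $\psi$ is a polynomial of degree less than $\beta/\alpha$. (Here $\deg 0=-\infty$.)*
2. *If $f$ is analytic, $\psi$ is a root $y=r(x)$ of $f=0$, or a possibly empty leading partial sum of the Puiseux series of a root.*

These statements contain Theorems 3.3, 4.2 and 5.1 of [IM], together with the necessary and sufficient condition in its Corollaries 4.3 and 5.2. The numbering is that of the arXiv version.

## 2. Earlier proofs and what is new

Varchenko [V] proved existence for analytic functions without multiple components. Phong, Stein and Sturm [PSS] treated general analytic functions.

Ikromov and Müller [IM] proved the analytic and smooth statements and the criterion. They first analyse how coordinate changes act on mixed homogeneous polynomials. They then follow clusters of Puiseux roots through Varchenko's algorithm, which may run forever. In the smooth case they pass to the limit with Borel's lemma.

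The simplest earlier proof that I know is Greenblatt's [G2]. He makes the algorithm finite by applying the implicit function theorem to a rescaled derivative $\partial_y^{q-1}f$. The argument is a descending induction, with two kinds of step according to the multiplicity of a root of the principal part. To conclude that the final coordinates are adapted, he needs a sufficient condition for adaptedness. He derives it from his theorem on the integrability of $|f|^{-\epsilon}$ [G1], and notes that it also follows from [IM, Theorem 3.3]. (He obtains a slightly sharper normal form than [IM], which is not our subject.)

Later treatments of the analytic, complex and algorithmic cases [C, P, STT] also improve the coordinates step by step until a normalization condition holds.

**What is new is the proof of existence.** We show directly that the supremum defining $h(f)$ is a maximum over a finite list given in advance. We therefore never have to recognize an adapted system, and there is no process whose termination or convergence must be proved. Compared with [G2], this removes:

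- the imported condition for adaptedness;
- the induction;
- the analysis of root multiplicities;
- the proof that the relevant edges have integer reciprocal slope.

Section 3 is the whole existence proof, for smooth and analytic functions at once. Its only analytic tools are Taylor's formula and the implicit function theorem. The criterion then comes essentially from one inequality, (4) below.

The ingredients have precedents. The rescaled implicit function argument in Step 2 is the device of [G2], which goes back to the Tschirnhaus transformation. We use it once, with no hypothesis on multiplicities, and ask only that the distance not decrease. The principle that a polynomial can be small only near a zero of itself or of a derivative is familiar over Henselian fields; see [Co], [F, §3] and [W, §8]. Step 1 rests on the standard observation that a weighted order with $\alpha\le\beta$ depends only on the curve $v=0$.

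## 3. Proof of Theorem 1

We use three elementary facts.

**(A) Convexity.** If $(\alpha,\beta)$ is principal for $g$ and $\alpha,\beta>0$, then $(d(g),d(g))$ is a convex combination of the points of $T(g)$ that minimize $\alpha j+\beta k$. Indeed, the supporting line meets $\mathcal N(g)$ in the convex hull of these points.

**(B) Substitution.** Let $(\alpha,\beta)$ be principal for $g$, and give $x^jy^k$ the weighted degree $\alpha j+\beta k$. Let $(u,v)$ be a coordinate system. Suppose all monomials of $\hat u$ have weighted degree $\ge\alpha$, and all monomials of $\hat v$ have weighted degree $\ge\beta$. Then all monomials of $\hat g(\hat u,\hat v)$ have weighted degree $\ge d(g)$, so (1) gives $d(g(u,v))\ge d(g)$. In particular, for a shear $\chi$,
$$\operatorname{ord}\chi\ge\beta/\alpha\quad\Longrightarrow\quad d(g^\chi)\ge d(g).\tag{2}$$
Here $1/0=\infty$, and flat functions have order $\infty$.

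**(C) Division.** Let $m\ge1$ and $w\geq 0$ be integers, and suppose $j+mk\ge w$ on $T(G)$, where $\hat G=\sum c_{jk}x^jy^k$. For each $z$, the function $x\mapsto G(x,x^mz)$ has Taylor series $\sum c_{jk}z^kx^{j+mk}$. By Taylor's formula with integral remainder,
$$G(x,x^mz)=x^wH(x,z),\qquad H(0,z)=\sum_{j+mk=w}c_{jk}z^k,$$
with $H$ regular near every point of the line $x=0$.

### Step 1. If $f=g(u,v)$, some shear $\psi$ satisfies $d(f^\psi)\ge d(g)$.

We may assume $d(g)>d(f)$, since otherwise $\psi=0$ works. After interchanging $u$ and $v$ if necessary, $g$ has a principal weight with $\alpha\le\beta$.

Suppose $\partial_yv(0)\ne0$. The implicit function theorem gives a shear $\psi$ with $v(x,\psi(x))=0$, and we have $f^\psi=g(u^\psi,v^\psi)$. Every Taylor monomial of $v^\psi$ contains $y$, so has weighted degree $\ge\beta$. Every Taylor monomial of $u^\psi$ is nonconstant, so has weighted degree $\ge\alpha$. Hence $d(f^\psi)\ge d(g)$ by (B).

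It remains to exclude $\partial_yv(0)=0$. The lowest homogeneous parts of $f$ and $g$ satisfy $f_n=g_n(u_1,v_1)$, where $u_1,v_1$ are the linear parts of $u,v$. By (1), $d(g)>d(f)\ge n/2$. For $j+k=n$ we have
$$\alpha j+\beta k-n/2=\tfrac12(\beta-\alpha)(k-j),$$
so all exponents of $g_n$ have $k>n/2$. If $v_1$ were a multiple of $x$, all exponents of $f_n$ would therefore have $j>n/2$. For any one of them,
$$0\le d(f)-n/2\le\tfrac12(\beta_0-\alpha_0)(k-j),$$
which forces $\alpha_0=\beta_0$ and $d(f)=n/2$. By (A), $(n/2,n/2)$ would then be a convex combination of points with $j>n/2$, which is impossible.

### Step 2. For every shear $\psi$, some candidate $\varphi$ satisfies $d(f^\varphi)\ge d(f^\psi)$.

Put $g=f^\psi$. Since $0$ is a candidate, we may assume $d(g)>d(f)$. Take a principal weight $(\alpha,\beta)$ of $g$ and put $t=\beta/\alpha$. Since $f=g^{-\psi}$, (2) shows that
$$t>\operatorname{ord}\psi\ge1.\tag{3}$$

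If $t=\infty$, then $k\ge d(g)>0$ on $T(g)$. Thus $f(x,\psi(x))=g(x,0)$ is flat, and $\psi$ itself is a candidate.

Now let $t<\infty$. Among the points of $T(g)$ minimizing $j+tk$, let $(p,q)$ be the one with the largest second coordinate. By (A), $q\ge1$. Since $g$ has order $n$ and $t>1$, we have $p+tq\le tn$, so $q\le n$.

Put $G=\partial_y^{\,q-1}g$. Then $(p,1)\in T(G)$, and every $(j,k)\in T(G)$ satisfies
$$j+t(k-1)\ge p,\qquad\text{with strict inequality if }k\ge2.$$
This remains true with $m=\lceil t\rceil$ in place of $t$: for $k\ge1$ because $m\ge t$, and for $k=0$ because $j-p$ is an integer. So (C) gives
$$G(x,x^mz)=x^{p+m}H(x,z),\qquad H(0,z)=a+bz,\quad b\ne0.$$
The implicit function theorem at $(0,-a/b)$ gives a regular $\zeta(x)$ with $H(x,\zeta(x))=0$. Put $\varphi=\psi+x^m\zeta$. Then
$$(\partial_y^{\,q-1}f)(x,\varphi(x))=G(x,x^m\zeta(x))=0 .$$
Also $\partial_y^{\,q-1}\hat f\ne0$, because $\hat G\ne0$. So $\varphi$ is a candidate. Since $\operatorname{ord}(x^m\zeta)\ge t$, (2) gives $d(f^\varphi)\ge d(g)$.

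### Step 3. The candidates have finitely many Taylor series.

If $\rho\in x\mathbb R[[x]]$ and $F(x,\rho(x))=0$, then $y-\rho$ divides $F$ in $\mathbb R[[x,y]]$. The quotient has order one less. It still vanishes at every other such root, because $\mathbb R[[x]]$ is a domain. Since $F\ne0$, there are at most $\operatorname{ord}F$ roots.

The number $d(f^\varphi)$ depends only on $\hat\varphi$, so it attains a maximum over the candidates. By Steps 1 and 2, no coordinate system gives a larger distance. ∎

**Example.** Let $f=(y-x^2)^3(y+3x^2)+x^9$. The power series roots of $\partial_y^3f$, $\partial_y^2f$ and $\partial_yf$ are $0$, $\pm x^2$ and $-2x^2$. The only power series root of $f$ is $-3x^2+x^3/64+\cdots$. All give distance $8/3$ except $x^2$, for which $f^{x^2}=y^4+4x^2y^3+x^9$. Hence $h(f)=27/10$.

## 4. Proof of Theorem 2

Write $d=d(f)$. For an integer $m\ge1$, put $w=\min_{T(f)}(j+mk)$ and $\delta=w/(1+m)$. By (C),
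$$f(x,x^mz)=x^w\big(P(z)+O(x)\big),$$
where the monomials of $P$ correspond to the points of $T(f)$ on the line $L:\ j+mk=w$. We have $\delta\le d$ by (1), and $\deg P\le w/m\le2\delta$.

If $\psi=cx^m+O(x^{m+1})$, then
$$f^\psi(x,x^mz)=x^w\big(P(z+c)+O(x)\big).$$
So $L$ also supports $\mathcal N(f^\psi)$. The lowest point of $T(f^\psi)$ on $L$ is $(w-m\mu,\mu)$, where $\mu\ge0$ is the order of vanishing of $P$ at $c$.

**The conditions are sufficient.** Take $m$ and $c$ as in the theorem, so that $\delta=d$ and $P=f_{\rm pr}(1,\cdot)$. Let $\psi=cx^m$. Then $d(f^\psi)\ge d$ by (1). Equality would contradict (A), since all points of $T(f^\psi)$ on $L$ have $k\ge\mu>d$. So $(x,y)$ is not adapted.

**The conditions are necessary.** If $(x,y)$ is not adapted, Step 1 gives a shear $\psi$ with $d':=d(f^\psi)>d$. Take any such $\psi$, and a principal weight $(\alpha,\beta)$ of $f^\psi$. By (3), $\psi=cx^m+O(x^{m+1})$ with $c\ne0$ and $\beta-m\alpha>0$. Use the notation above for this $m$ and $c$.

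Since $(w-m\mu,\mu)\in T(f^\psi)$ and $w\le(1+m)d'$,
$$d'\le\alpha(w-m\mu)+\beta\mu\le d'+(\beta-m\alpha)(\mu-d').\tag{4}$$
Hence $\mu\ge d'>d\ge\delta$.

It follows that $\deg P>\delta$. At every point other than $c$, and in particular at $0$, $P$ vanishes to order at most $2\delta-\mu<\delta$. So $T(f)\cap L$ has points strictly on both sides of $(\delta,\delta)$. Therefore $d=\delta$, the principal face is a compact edge on $L$, and $P=f_{\rm pr}(1,\cdot)$. This proves both conditions, and shows that $c$ is the only root of multiplicity greater than $d$.

**The remaining assertions.** For $x\ne0$ we have $f_{\rm pr}=x^wP(y/x^m)$, and $y/x^m$ is a local coordinate on the unit circle. At the points $(0,\pm1)$, $f_{\rm pr}$ vanishes to order $w-m\deg P<d$. This gives the assertion about the circle.

We have shown that $d(f^\psi)\le\mu$ for every shear that increases the distance, and $\mu$ depends only on $f$. So $h(f)\le\mu$ by Step 1. The same argument applied to $f_{\rm pr}$ gives $h(f_{\rm pr})\le\mu$. Finally, $f_{\rm pr}(x,y+cx^m)$ is divisible by $y^\mu$, so its distance is at least $\mu$. ∎

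The criterion is the same in both categories. Thus analytic adapted coordinates for an analytic $f$ are also adapted among all smooth coordinate systems. It also shows that $\psi=0$ works when the principal face is a vertex. In that case it does not matter which line through the vertex is used in the normalization of [IM].

## 5. Proof of Proposition 3

If $(x,y)$ is adapted, take $\psi=0$. Otherwise take $\psi$ from Theorem 1, analytic if $f$ is analytic. If some Taylor polynomial of $\psi$ also gives adapted coordinates, replace $\psi$ by such a polynomial of least degree.

Suppose $f^\psi$ has a principal weight with $t=\beta/\alpha<\infty$. By (2), the Taylor terms of $\psi$ of degree less than $t$ already give adapted coordinates. By our choice, $\psi$ is then a polynomial of degree less than $t$. This proves the first assertion.

Now let $f$ be analytic. Take any principal weight of $f^\psi$; by (3), $t=\beta/\alpha>1$. If $t=\infty$, then $f(x,\psi(x))$ is flat and analytic, so $\psi$ is a root.

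If $t<\infty$, we use the classical Newton–Puiseux factorization, which defines the roots in the statement:
$$f=U(x,y)\,x^e\prod_i\big(y-r_i(x)\big).$$
Here $U(0)\ne0$, and the $r_i$ are complex Puiseux series of positive order. Suppose every $r_i-\psi$ had order less than $t$. Then the terms of
$$f^\psi=U^\psi x^e\prod_i\big(y-(r_i-\psi)\big)$$
minimizing $j+tk$ would reduce to a multiple of a single power of $x$. This contradicts (A). So $\operatorname{ord}(r_i-\psi)\ge t$ for some $i$. Since $\deg\psi<t$, $\psi$ is exactly the sum of the terms of $r_i$ with exponent less than $t$. ∎
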